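\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Failure of the critical $BV^s$ regularity for all time
for entropy solutions of multi-dimensional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smoothing of entropy solutions of scalar conservation laws at the
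critical exponent. In one space dimension this exponent is reached in the
fractional $BV$ scale. We show that it is not reached in dimension $m\ge2$ for
any smooth genuinely nonlinear flux: there is a compactly supported solution
which, at every positive time, belongs neither to $BV^{1/m}_{loc}$ nor to
$W^{1/m,1}_{loc}$. For $m\ge3$ the $m$-th power of its jumps is not even
integrable on the jump set. Earlier examples excluded only exponents above the
critical one. We also construct, for every smooth nonlinear flux in every
dimension, a compactly supported solution with exactly the critical $BV^s$
regularity for all time, with no convexity or parity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

A uniformly convex flux in one space dimension turns bounded data into $BV$
solutions, as Lax and Ole\u{\i}nik showed \cite{Lax,O}. Other nonlinear fluxes
gain only a fraction $s$ of a derivative, up to a critical value that depends on
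the flux. This article is about what happens at the critical value itself.

We consider Kru\v{z}kov's entropy solutions \cite{K} of
\begin{equation}\label{claw}
\pa_t u+\operatorname{div}_x F(u)=0\quad\text{for }x\in\R^m,\ t>0,
\qquad u(\cdot,0)=u_0\in L^\infty(\R^m),
\end{equation}
where $F\in C^\infty(\R,\R^m)$, and we write $a=F'$. Following Junca \cite{J},
let $d(\bar u)$ be the least $p$ such that $a'(\bar u),\dots,a^{(p)}(\bar u)$
span $\R^m$, and let $d_F$ be the supremum of $d$ over the range of the data. The
flux is \emph{nonlinear} if $d_F<\infty$, and \emph{genuinely nonlinear at
$\bar u$} if $d(\bar u)=m$. The multi-dimensional Burgers flux
\[
F_*(z)=\Big(\frac{z^2}{2},\frac{z^3}{3},\dots,\frac{z^{m+1}}{m+1}\Big)
\]
is genuinely nonlinear at every state. The critical exponent is $1/d_F$.

For $m=1$ it is reached: solutions belong to $BV^{1/d_F}_{loc}$ for $t>0$. This
is due to Bourdarias, Gisclon and Junca \cite{BGJ} for convex fluxes and to
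Marconi \cite{M} without convexity. Ghoshal, Guelmame, Jana and Junca \cite{GGJJ}
proved that nothing more is gained at any time. For the flux $|u|^{p+1}/(p+1)$
and $s=1/p$, they built a compactly supported solution with
\[
TV^s u(\cdot,t)<\infty=TV^{s+\e}u(\cdot,t)\qquad\text{for all }t>0,\ \e>0 .
\]
They also defined $BV^s(\R^m)$ and, when $d_F$ is odd, obtained planar solutions
in $\R^m$ with the same property.

For $m\ge2$, the conjecture of Lions, Perthame and Tadmor \cite{LPT} is the
smoothing in $W^{s,1}_{loc}$ for $s<1/d_F$. Averaging lemmas give part of this
range \cite{LPT,TT}, and Jabin \cite{Jab} obtained all of it under an
Ole\u{\i}nik type hypothesis. Exponents $s>1/d_F$ were excluded for a finite time
in \cite{DW,J,CJ}, and for all time in \cite{GJ,GGJJ}. Recently, Cheverry, Harb
and Junca \cite{CHJ} studied which supercritical oscillations propagate on a
non-constant state. These works leave the following question undecided.
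\begin{equation}\tag{\textbf{Q}}\label{Q}
\parbox{13cm}{\emph{In dimension $m\ge2$, does the smoothing effect reach
$s=1/d_F$, either in $BV^s_{loc}$ or in $W^{s,1}_{loc}$, at least for large
time?}}
\end{equation}

Our results are the following.
\begin{itemize}
\item For every $m\ge2$ and every genuinely nonlinear flux, the answer to
\eqref{Q} is no. One compactly supported solution stays outside both spaces for
all $t>0$ (Theorem \ref{main}). Thus the $\e$ in the optimality statements of
\cite{GGJJ,GJ} can be removed for these fluxes, and the inequality $s<1/d_F$ in
the conjecture has to be strict.
\item For $m\ge3$, the $m$-th power of the jump of this solution is not
integrable on the jump set. So the failure does not depend on the particular
definition of $BV^s(\R^m)$: it occurs in the larger space $B^{1/m}_{m,\infty}$.
\item For every nonlinear flux, the example of \cite{GGJJ} has a compactly
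supported analogue in $\R^m$, whatever the parity of $d_F$ (Theorem \ref{exact}).
\end{itemize}
We do not decide \eqref{Q} when $d_F>m$. Nor do we decide the smoothing in the
weakest critical space $B^{1/m}_{1,\infty}$, or in $B^{1/2}_{2,\infty}$ when
$m=2$.

As in \cite{GGJJ,GJ}, we place side by side infinitely many solutions with longer
and longer life spans. The difference is that inside each of them we superpose
many scales in the same region. For $m\ge3$ we use shocks that are
characteristic on both sides. They absorb no characteristics, so they leave room
for finer shocks. We create them by corrugating interfaces, a standard device in
the study of surface energies \cite{AB}. For $m=2$ we superpose smooth
oscillations of the kind studied in \cite{CHJ}. The idea of adding such
oscillations orthogonally, and the resulting exponent $4$, come from the surfaces
built by Naor and Young \cite{NY} in the Heisenberg group.

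Section \ref{sec:spaces} introduces the function spaces. In Section
\ref{sec:sharp} we state the theorems and reduce the main one to a bounded time
interval. Sections \ref{sec:3D} and \ref{sec:2D} treat $m\ge3$ and $m=2$.

\section{Fractional $BV$ spaces and Besov spaces}\label{sec:spaces}

Throughout, $\Om$ is an open ball and $0<s<1$. We write $|\cdot|$ for volume, and
also for $(m-1)$-dimensional area.

\begin{definition}[$BV^s$, \cite{GGJJ}]
A function $u$ is in $BV^s(\R^m)$, respectively $BV^s_{loc}(\R^m)$, if
$u=L\circ v$ a.e., where $L:\R\to\R$ is $s$-H\"older and $v$ is in $BV(\R^m)$,
respectively $BV_{loc}(\R^m)$.
\end{definition}

For $m=1$ these are the functions of finite $1/s$-variation, see
\cite[Section 2]{GGJJ}. We set
\[
V_s(u,\Om)=\inf\big\{|Dv|(\Om):\ u=L\circ v\text{ a.e. in }\Om,\
|L(z)-L(z')|\le|z-z'|^s\big\},
\]
with $\inf\emptyset=\infty$. If $u\in BV^s_{loc}$, then $V_s(u,\Om)<\infty$ for
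every ball.

\begin{definition}[Besov spaces]
For $1\le r,q\le\infty$ let
\[
\omega_r(u,h,\Om)=\sup_{|y|\le h}\|u(\cdot+y)-u\|_{L^r(\Om\cap(\Om-y))},\qquad
|u|_{B^s_{r,q}(\Om)}=\big\|\big(2^{js}\omega_r(u,2^{-j},\Om)\big)_{j\ge0}\big\|_{\ell^q}.
\]
A bounded function is in $B^s_{r,q,loc}$ if this seminorm is finite on every
ball. We write $\omega=\omega_1$.
\end{definition}

Recall that $W^{s,1}_{loc}=B^s_{1,1,loc}$ and
$B^s_{r,q,loc}\subset B^s_{1,q,loc}$. The seminorm is nonincreasing in $q$. Since
$\omega$ is monotone in $h$,
\begin{equation}\label{lacunary}
|u|_{B^s_{1,q}(\Om)}\ge\frac12\Big(\sum_j\big(h_j^{-s}\omega(u,h_j,\Om)\big)^q\Big)^{1/q}
\qquad\text{if }h_1\le1\text{ and }h_{j+1}\le h_j/2 .
\end{equation}

\begin{definition}[Plane jumps]
Let $\Sigma$ be a relatively open subset of a hyperplane with unit normal $n$. It
is a plane jump of $u$, of size $[u]_\Sigma>0$, if near each point of $\Sigma$
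the function $u$ is a monotone function of $n\cdot x$ that jumps by $[u]_\Sigma$
across $\Sigma$. We let $\cJ(u,\Om)$ be the supremum of
$\sum_\Sigma|\Sigma|\,[u]_\Sigma^m$ over finite families of disjoint plane jumps
in $\Om$.
\end{definition}

Clearly $\cJ(u,\Om)\le\int_{J_u\cap\Om}|u^+-u^-|^m\,d\mathcal H^{m-1}$, where
$J_u$ is the approximate jump set and $u^\pm$ are the traces. The quantities
$V_s$, $\omega_r$ and $\cJ$ are nondecreasing in $\Om$.

\begin{lemma}\label{chain}
We have $|u|_{B^s_{1/s,\infty}(\Om)}^{1/s}\le V_s(u,\Om)$ and, for $m\ge2$,
$\cJ(u,\Om)\le2m\,|u|^m_{B^{1/m}_{m,\infty}(\Om)}$.
\end{lemma}

\begin{proof}
For the first inequality, integrate
$|u(x+y)-u(x)|^{1/s}\le|v(x+y)-v(x)|$. For the second, take a compact subset
$K_\Sigma$ of each jump in a disjoint family. For small $h$ the sets
$K_\Sigma-(0,h)e_i$ are disjoint and have volume $h|n\cdot e_i||K_\Sigma|$. On
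them $|u(x+he_i)-u(x)|\ge[u]_\Sigma$. Summing over $i$ gives
$h\sum|K_\Sigma|[u]_\Sigma^m\le m\,\omega_m(u,h,\Om)^m$, and the claim follows.
\end{proof}

\section{Sharp regularity for scalar entropy solutions}\label{sec:sharp}

Put $q_2=4$, and $q_m=m$ for $m\ge3$. Our main result is the following.

\begin{theorem}\label{main}
Let $m\ge2$, let $F$ be genuinely nonlinear at $\bar u$, and let $\delta>0$.
There is a datum $u_0$ with values in $[\bar u,\bar u+\delta]$, with $u_0-\bar u$
compactly supported, whose entropy solution satisfies the following for every
$t>0$.
\begin{enumerate}
\item[(i)] $u(\cdot,t)\notin BV^{1/m}_{loc}(\R^m)$.
\item[(ii)] $u(\cdot,t)\notin W^{1/m,1}_{loc}(\R^m)$. More generally,
$u(\cdot,t)\notin B^{1/m}_{r,q,loc}$ for all $r\ge1$ and $1\le q<q_m$.
\item[(iii)] If $m\ge3$, then $u(\cdot,t)\notin B^{1/m}_{m,\infty,loc}$ and
\[
\int_{J_{u(\cdot,t)}}|u^+-u^-|^m\,d\mathcal H^{m-1}=\infty .
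\]
\end{enumerate}
\end{theorem}

The next result covers all nonlinear fluxes. It is applied at a state where
$d(\bar u)=d_F$.

\begin{theorem}\label{exact}
Let $m\ge1$, $2\le p=d(\bar u)<\infty$ and $\delta>0$. Let
$\theta:(0,1]\to(0,\infty)$ tend to $0$ at $0$. There is a datum $u_0$ with
values in $[\bar u,\bar u+\delta]$, with $u_0-\bar u$ compactly supported, such
that for every $t>0$ and some ball $\Om$,
\[
u(\cdot,t)-\bar u\in BV^{1/p}(\R^m),\qquad
\limsup_{h\to0}\frac{\omega(u(\cdot,t),h,\Om)}{h^{1/p}\,\theta(h)}=\infty .
\]
With $\theta(h)=(1+|\log h|)^{-1}$, the solution is in neither $BV^s_{loc}$ nor
$W^{s,1}_{loc}$, for any $s>1/p$ and any $t>0$.
\end{theorem}

We use the basic facts on entropy solutions freely \cite{K,D}: uniqueness,
comparison, $L^1$ contraction, decrease of the total variation, and propagation
at speed at most $\max|a|$ over the range of the data. The entropy condition is
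local. Thus a function which agrees with some entropy solution near each point
is an entropy solution.

A translation in $u$ and a Galilean change of frame reduce both theorems to
$\bar u=0$ and $F(0)=a(0)=0$. In Theorem \ref{main}, a linear change of the space
variable also gives
\begin{equation}\label{normal}
a^{(j)}(0)=j!\,e_j\qquad\text{for }1\le j\le m .
\end{equation}
We may decrease $\delta$ at will. The heart of the paper is a statement on a
bounded time interval.

\begin{proposition}\label{finite}
Let $m\ge2$ and assume $a(0)=0$ and \eqref{normal}. Let $\Om$ be a ball, let
$T,\Lambda,\delta>0$ and let $1\le q<q_m$. There is an entropy solution with
values in $[0,\delta]$, supported in a fixed compact subset of $\Om$ for
$0\le t\le T$, such that for all $t\in(0,T]$,
\[
|u(\cdot,t)|_{B^{1/m}_{1,q}(\Om)}\ge\Lambda\qquad\text{and}\qquad
\begin{cases}
V_{1/2}(u(\cdot,t),\Om)\ge\Lambda&\text{if }m=2,\\
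\cJ(u(\cdot,t),\Om)\ge\Lambda&\text{if }m\ge3 .
\end{cases}
\]
\end{proposition}

To pass to all times we use a direction in which waves travel only one way. Let
$\zeta$ be the unit vector along the first nonzero derivative $a^{(j)}(0)$. For
small $\delta$ we have $\zeta\cdot a\ge0$ on $[0,\delta]$. For $k\ge1$ let
$\Om_k$ be the ball of centre $4^{-k}\zeta$ and radius $4^{-k-1}$. These balls
are disjoint and lie in the unit ball.

\begin{lemma}\label{glue}
For $k\ge1$ let $u^k$ be an entropy solution with values in $[0,\delta]$,
supported in a compact subset of $\Om_k$ for $0\le t\le k$. Let $u$ and $u^{<k}$
be the entropy solutions with data $\sum_ju^j(\cdot,0)$ and
$\sum_{j<k}u^j(\cdot,0)$. Then, for $0\le t\le k$,
\[
u=u^{<k}+\sum_{j\ge k}u^j ,
\]
and the terms have disjoint supports. Moreover $u=u^k$ on $\Om_k\times[0,k]$.
\end{lemma}

\begin{proof}
Compare $u^{<k}$ with the planar solution issued from
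$\delta\,1_{\{\zeta\cdot x>3\cdot4^{-k}\}}$, all of whose waves have nonnegative
speed in the direction $\zeta$. It follows that $u^{<k}=0$ in
$\{\zeta\cdot x<3\cdot4^{-k}\}$ for all time. This half-space contains
$\overline{\Om}_j$ for $j\ge k$. By locality, $u^{<k}+\sum_{j=k}^Nu^j$ is an
entropy solution for $t\le k$. Let $N\to\infty$ and use the $L^1$ contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u^k$ be given by Proposition \ref{finite} with $\Om=\Om_k$, $T=\Lambda=k$
and $q=q_m-1/k$, and let $u$ be as in Lemma \ref{glue}. Fix $t>0$ and $q<q_m$.
For all large $k$, $u(\cdot,t)=u^k(\cdot,t)$ in $\Om_k$. Hence, on the unit ball,
the $B^{1/m}_{1,q}$ seminorm of $u(\cdot,t)$ is at least $k$. So is $V_{1/2}$ if
$m=2$, and so is $\cJ$ if $m\ge3$. These quantities are therefore infinite, and
Lemma \ref{chain} gives the remaining assertions.
\end{proof}

For Theorem \ref{exact}, and later for $m=2$, we need smooth solutions. Write
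$S_tg$ for the entropy solution with datum $g$ at time $t$, and put
\[
w[g]=\operatorname{div}a(g)=a'(g)\cdot\nabla g .
\]

\begin{lemma}\label{smooth}
Let $g\in C_c^\infty(\R^m)$ satisfy $|w[g]|\le1/(2T)$, and let $0\le t\le T$.
Then $\Phi_t(x)=x+ta(g(x))$ is a diffeomorphism with Jacobian in
$[\frac12,\frac32]$, and $S_tg=g\circ\Phi_t^{-1}$ has the same support as $g$.
Moreover, for all $z\in\R$,
\begin{equation}\label{levels}
(\nabla S_tg)\circ\Phi_t=\frac{\nabla g}{1+t\,w[g]},\qquad
\{S_tg>z\}=\{g>z\}+ta(z).
\end{equation}
In particular $\|S_tg(\cdot+y)-S_tg\|_{L^1}$ does not depend on $t\in[0,T]$.
\end{lemma}

\begin{proof}
We have $D\Phi_t=\mathrm{Id}+t\,a'(g)\otimes\nabla g$, with determinant
$1+tw[g]$. Also $\Phi_t$ is the identity outside $\supp g$. It is thus a proper
local diffeomorphism of $\R^m$, hence a diffeomorphism, and it preserves
$\supp g$. The method of characteristics gives the formulas for $S_tg$ and its
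gradient. A line with velocity $a(z)$ on which the solution takes the value $z$
somewhere is a characteristic. So $S_tg-z$ keeps its sign along every line with
velocity $a(z)$, which is the second formula in \eqref{levels}. The last claim
follows from $|f-f'|=\int|1_{f>z}-1_{f'>z}|\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Choose a unit vector $\xi$ orthogonal to $a'(0),\dots,a^{(p-1)}(0)$. Then
$|\xi\cdot a'(z)|\le Cz^{p-1}$ on $[0,\delta]$. Fix nonzero functions
$\psi_k\in C_c^\infty(\Om_k;[0,1])$ and set
\[
g_k=\la_k\,\psi_k\sin^2(\xi\cdot x/h_k),\qquad h_k=4Ck\la_k^p,\qquad r_k=\pi h_k/2 .
\]
For $\la_k$ small enough, $0\le g_k\le\delta$,
\[
|w[g_k]|\le\frac1{2k},\qquad \la_k^{p-1}TV(g_k)\le C'|\Om_k|,\qquad
\|g_k(\cdot+r_k\xi)-g_k\|_{L^1}\ge\frac{\la_k}2\int\psi_k ,
\]
with $C'$ independent of $k$. The last lower bound equals $c_kr_k^{1/p}$, where
$c_k>0$ does not depend on $\la_k$. Decreasing $\la_k$, we may assume that it
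exceeds $k\,r_k^{1/p}\theta(r_k)$, that $r_k\le1/k$, and that
$r_k<\operatorname{dist}(\supp\psi_k,\pa\Om_k)$. Apply Lemma \ref{glue} to
$u^k=S_tg_k$. By Lemma \ref{smooth},
$\omega(u(\cdot,t),r_k,\Om_k)\ge k\,r_k^{1/p}\theta(r_k)$ for $k\ge t$. Finally,
for such $k$,
\[
TV\big(u(\cdot,t)^p\big)\le p\,\delta^{p-1}\sum_{j<k}TV(g_j)+p\sum_{j\ge k}\la_j^{p-1}TV(g_j)<\infty .
\]
So $u(\cdot,t)=L\circ v$ with $v=u(\cdot,t)^p\in BV$ and $L(z)=|z|^{1/p}$.
\end{proof}

\section{The multi-D case, $m\ge3$}\label{sec:3D}

We first recall the Riemann problem for a scalar flux $f$, with left state
$\alpha$ and right state $\beta>\alpha$. Put $I=[\alpha,\beta]$. The solution is
a nondecreasing function of $x/t$, determined by the lower convex envelope of $f$
on $I$ \cite{D}. Every interval of states on which the envelope lies strictly
below $f$ is crossed by a single shock. The solution equals $\alpha$ for
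$x<\sigma_-t$ and $\beta$ for $x>\sigma_+t$, where
\[
\sigma_-=\inf_{\alpha<z\le\beta}\frac{f(z)-f(\alpha)}{z-\alpha}\le f'(\alpha),\qquad
\sigma_+=\sup_{\alpha\le z<\beta}\frac{f(\beta)-f(z)}{\beta-z}\ge f'(\beta).
\]
The characteristics that reach the wave fan by time $\tau$ start in the interval
\begin{equation}\label{eaten}
\big[-\tau(f'(\alpha)-\sigma_-),\ \tau(\sigma_+-f'(\beta))\big].
\end{equation}
We denote its length by $\tau A(f,I)$. The \emph{absorption rate} $A$ is
positively homogeneous in $f$, and
\begin{equation}\label{Aprop}
A(f,I)\le2\osc_If'\le2\int_I|f''|,\qquad
|A(f,I)-A(\tilde f,I)|\le4\sup_I|f'-\tilde f'| .
\end{equation}

Call $(f,I)$ a \emph{double contact} if, after subtracting an affine function,
$f>0$ inside $I$ and $f=f'=0$ at both endpoints. Then $A(f,I)=0$. If $\tilde f'$
is uniformly close to $f'$, then $\tilde f$ lies strictly above its chord on the
middle half of $I$. So the Riemann solution for $\tilde f$ contains a shock of
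size at least $|I|/2$.

We call $U_0:\R^m\to[0,1]$ \emph{polyhedral} if it has compact support and is
constant on each cell of a finite arrangement of hyperplanes. Its \emph{facets}
are the relatively open $(m-1)$-dimensional faces of the arrangement across which
it jumps. For a facet $\Sigma$, let $I_\Sigma$ be the interval between the two
values and $n_\Sigma$ the unit normal pointing to the larger one. We call
$\Sigma$ a double contact if $(n_\Sigma\cdot F_*,I_\Sigma)$ is one.

The next lemma says that the amount of double contacts is not controlled by the
total absorption.

\begin{lemma}\label{static}
There is $C_0=C_0(m)$ such that, for every $k\ge1$, some polyhedral function
$U_0$ supported in $(-m,m)^m$ satisfies
\[
\sum_{\Sigma}|\Sigma|\,A(n_\Sigma\cdot F_*,I_\Sigma)\le C_0\sqrt k,\qquad
\sum_{\Sigma\ \mathrm{double\ contact}}|\Sigma|\,|I_\Sigma|^m\,|n_\Sigma\cdot e_m|\ge k .
\]
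\end{lemma}

\begin{proof}
\textbf{Step 1: two operations on interfaces.} Consider a finite list of pairs
$(I_i,N_i)$, with $I_i\subset[0,1]$ an interval and $N_i\in\R^m\setminus\{0\}$.
We call it \emph{realizable} if, for every $\e>0$, there is a polyhedral function
supported in $(-m,m)^m$ whose facets can be sorted as follows. For each $i$ there
is a group of facets with interval $I_i$, normal $N_i/|N_i|$, and total area
within $\e$ of $|N_i|$. The other facets have total area at most $\e$.

We claim that a list stays realizable when one entry $(I,N)$, with
$I=[\alpha,\beta]$, is replaced by
\begin{enumerate}
\item[(a)] $(I,N')$ and $(I,N'')$, where $N=N'+N''$ and $N',N''$ are linearly
independent; or by
\item[(b)] $([\alpha,\gamma],N)$ and $([\gamma,\beta],N)$, where
$\alpha<\gamma<\beta$.
\end{enumerate}
Start from a realization with very small error. Inside the facets of the group,
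choose finitely many disjoint closed $(m-1)$-dimensional cubes $K$, of any
prescribed orientation, which cover almost all the area. Near each $K$ the
function equals $\alpha$ on one side and $\beta$ on the other.

For (b), give it the value $\gamma$ in a thin box with base $K$. The lateral
faces have arbitrarily small area.

For (a), let $\Pi$ be the plane spanned by $N'$ and $N''$, and let $X\mapsto
X^\perp$ be a rotation by a right angle in $\Pi$. Orient the cubes so that
$K=\ell\times K'$, where $\ell$ is a segment with vector $\rho N^\perp$, $\rho>0$,
and $K'$ is an $(m-2)$-dimensional cube orthogonal to $\Pi$. Replace $\ell$ by a
staircase with the same endpoints, whose $2l$ steps are alternately
$\rho N'^\perp/l$ and $\rho N''^\perp/l$. Between the staircase and $\ell$ lie $l$
triangles with disjoint interiors, all on one side of $\ell$. On the product of
these triangles with $K'$, exchange the values $\alpha$ and $\beta$. This
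replaces $K$ by facets with normals $N'/|N'|$ and $N''/|N''|$, of total areas
$|K||N'|/|N|$ and $|K||N''|/|N|$. The only other new facets lie over $\pa K'$ and
have total area $O(1/l)$. All changes occur within distance $O(1/l)$ of $K$, so
for large $l$ they do not interfere. The claim follows.

\medskip\noindent
\textbf{Step 2: a dyadic tree of double contacts.} Let
$b(z)=z^2(1-z)^{m-1}$. Since $m\ge3$, both $b$ and $b'$ vanish at $0$ and $1$.
Let $\cD_j$ be the family of dyadic subintervals of $[0,1]$ of length $2^{-j}$.
For $I=[\alpha,\alpha+|I|]\in\cD_j$, the polynomial $|I|^2b((z-\alpha)/|I|)$ has
degree $m+1$. It therefore equals $N_I\cdot F_*(z)$ plus an affine function, for
a unique vector $N_I$. The pair $(N_I\cdot F_*,I)$ is a double contact. Comparing
leading coefficients,
\begin{equation}\label{lead}
|N_I\cdot e_m|=(m+1)|I|^{1-m}.
\end{equation}

Take $N^0$ with $0<|N^0|\le1$ and put
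$\widetilde N_I=N^0-\sum_{I'\supsetneq I}N_{I'}$, the sum being over the dyadic
ancestors of $I$. If $N^0$ avoids a finite union of lines, then $\widetilde N_I$
and $N_I$ are linearly independent for all $I\in\cD_j$ with $j<k$.

The indicator function of a suitable cube centred at $0$ realizes a list made of
$([0,1],N^0)$ and $2m-1$ other entries with $|N_i|\le1$. For $j=0,\dots,k-1$ and
$I\in\cD_j$, apply (a) to $(I,\widetilde N_I)$ with $N'=N_I$. Then apply (b) to
$(I,\widetilde N_I-N_I)$ at the midpoint of $I$. This produces
$(I',\widetilde N_{I'})$ for the two halves $I'$ of $I$. We obtain a realizable
list consisting of the $2m-1$ other entries and
\[
(I,N_I)\quad\text{for }I\in\cD_j,\ j<k,\qquad\qquad
(I,\widetilde N_I)\quad\text{for }I\in\cD_k .
\]

\medskip\noindent
\textbf{Step 3: the two sums.} The entries $(I,N_I)$ have zero absorption, and by
\eqref{lead}
\[
\sum_{j<k}\sum_{I\in\cD_j}|I|^m|N_I\cdot e_m|=(m+1)k .
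\]
Let $\psi$ be the $1$-periodic extension of $b''|_{[0,1)}$. It has mean zero. In
the interior of $I\in\cD_k$,
\[
\widetilde N_I\cdot F_*''(z)=N^0\cdot F_*''(z)-\sum_{j<k}\psi(2^jz).
\]
Let $i\le j$. Inside each interval of $\cD_j$, the function $\psi(2^jz)$ has mean
zero and $\psi(2^iz)$ oscillates by at most $C2^{i-j}$. Hence
$|\int_0^1\psi(2^iz)\psi(2^jz)\,dz|\le C2^{i-j}$, and
$\|\sum_{j<k}\psi(2^j\cdot)\|_{L^2(0,1)}\le C\sqrt k$. By \eqref{Aprop},
\[
\sum_{I\in\cD_k}A(\widetilde N_I\cdot F_*,I)\le2\int_0^1\Big|N^0\cdot F_*''(z)-\sum_{j<k}\psi(2^jz)\Big|\,dz\le C\sqrt k .
\]
The other $2m-1$ entries contribute at most a constant. Since
$A(n\cdot F_*,I)\le C$ for all unit $n$ and all $I\subset[0,1]$, a realization
with small enough error proves the lemma.
\end{proof}

We now let this datum evolve. Let $u$ be an entropy solution of \eqref{claw} on
$[0,T]$. We call an open set $P$ \emph{free} for $u$ if it is a finite disjoint
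union of open sets $P_i$ such that $u$ equals a constant $c_i$ on the tube
\[
\{(x+ta(c_i),t):\ x\in P_i,\ 0\le t\le T\}.
\]
These tubes are automatically disjoint. Put $Q=(-m-3,m+3)^m$.

\begin{lemma}\label{block}
Fix $k$ and $U_0$ as in Lemma \ref{static}. There are $\e_0,\tau_0,c_0>0$ with
the following property. Let $0<\tau\le\tau_0$, and let $G$ be a smooth flux with
$G'(0)=0$ and $|G'-F_*'|\le\e_0$ on $[0,1]$. Then the entropy solution $U$ with
flux $G$ and datum $U_0$ satisfies, for $0<t\le\tau$:
\begin{enumerate}
\item[(a)] $U(\cdot,t)$ is supported in $[-m-1,m+1]^m$;
\item[(b)] there is a set $P\subset Q$, free for $U$ on $[0,\tau]$, whose tubes
stay in $Q$, with $|Q\setminus P|\le(C_0+2)\sqrt k\,\tau|Q|$;
\item[(c)] $U(\cdot,t)$ has finitely many disjoint plane jumps $\Sigma'$ in $Q$
with
\[
\sum|\Sigma'|\,[U]_{\Sigma'}^m\,|n_{\Sigma'}\cdot e_m|\ge2^{-m-1}k ;
\]
\item[(d)] $\|U(\cdot+y,t)-U(\cdot,t)\|_{L^1}\ge c_0$ whenever
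$\frac12\le|y|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\e_0\le1$, so that all speeds are at most $\sigma=m+1$. Then (a) holds for
small $\tau$. The function $y\mapsto\|U_0(\cdot+y)-U_0\|_{L^1}$ is continuous and
positive for $y\ne0$, and $\|U(\cdot,t)-U_0\|_{L^1}\le Ct\,TV(U_0)$. This gives
(d).

Let $Z$ be the set of $x\in Q$ such that the closed ball
$\overline B(x,4\sigma\tau)$ meets two hyperplanes of the arrangement. For small
$\tau$, it lies within distance $O(\tau)$ of finitely many planes of codimension
two. So $|Z|=O(\tau^2)$, and $Z$ meets each facet in area $O(\tau)$, with
constants depending only on $U_0$. If $x\in Q\setminus Z$, then $U_0$ is either
constant or a planar Riemann datum on $B(x,4\sigma\tau)$. By finite speed of
propagation, $U$ is the corresponding constant or planar Riemann solution on
$B(x,3\sigma\tau)\times[0,\tau]$.

Remove from $Q$ the set $Z$, the hyperplanes, and for each facet the closed prism
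over $\overline\Sigma$ whose normal extent is \eqref{eaten}, with
$f=n_\Sigma\cdot G$ and $I=I_\Sigma$. The remaining open set $P$ is free. Its
tubes stay in $Q$: those with $c_i\ne0$ by (a), and the others because
$G'(0)=0$. By \eqref{Aprop}, for small $\e_0$,
\[
|Q\setminus P|\le\tau\sum_\Sigma|\Sigma|A(n_\Sigma\cdot G,I_\Sigma)+O(\tau^2)
\le\tau(C_0\sqrt k+1)+O(\tau^2).
\]
This gives (b).

For small $\e_0$, the Riemann solution at each double contact $\Sigma$ contains a
shock of size at least $|I_\Sigma|/2$, with some speed $\sigma_\Sigma$. Then
$\Sigma'=(\Sigma\setminus Z)+t\sigma_\Sigma n_\Sigma$ is a plane jump of
$U(\cdot,t)$, and $|\Sigma'|\ge|\Sigma|/2$ for small $\tau$. These sets are
disjoint by the definition of $Z$. So (c) follows from Lemma \ref{static}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite} for $m\ge3$]
Fix $k$, and then $\tau\le\tau_0$. Both will be specified at the end.

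\medskip\noindent
\textbf{Step 1: rescaling.} Let $M_c$ be the matrix with columns
$a^{(j)}(c)/j!$, $1\le j\le m$. By \eqref{normal} we may assume
$\|M_c^{-1}-\mathrm{Id}\|\le\frac12$ for $c\in[0,\delta]$, and so $\|M_c\|\le2$.
Let $D_\la=\operatorname{diag}(\la,\dots,\la^m)$. By Taylor's formula,
\[
G'(z):=(M_cD_\la)^{-1}\big(a(c+\la z)-a(c)\big)=F_*'(z)+O(\la)
\]
uniformly for $z\in[0,1]$ and $c\in[0,\delta]$. So Lemma \ref{block} applies to
$G$ when $\la$ is small. Put $R=T/\tau$ and $H=RM_cD_\la$. For every $x_0$,
\begin{equation}\label{copy}
c+\la\,U\big(H^{-1}(x-x_0-ta(c)),\,t/R\big)
\end{equation}
is an entropy solution of \eqref{claw}. For $t\le T$ it equals $c$ outside a
compact subset of the tube with velocity $a(c)$ over the \emph{cell} $x_0+HQ$.

\medskip\noindent
\textbf{Step 2: iteration.} Let $\Om'$ be the ball concentric with $\Om$ of half
the radius. Start with $u^0=0$ and the free set $P^0=\Om'$. Suppose $u^{j-1}$ and
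its free set $P^{j-1}=\bigcup_iP_i$, with constants $c_i$, are given. Choose a
small $\la_j$. For each $i$, tile $\R^m$ by the cells corresponding to $c=c_i$
and $\la=\la_j$, and keep those whose closure lies in $P_i$. The diameters tend
to $0$ with $\la_j$. So we can arrange that the cells kept fill a proportion at
least $1-\tau$ of $P^{j-1}$.

In the tube over each of these cells, replace the constant $c_i$ by \eqref{copy}.
By locality the result $u^j$ is an entropy solution on $[0,T]$. The images of the
sets $P$ of Lemma \ref{block}(b) form a free set $P^j$ for $u^j$, whose tubes lie
in the previous tubes. Moreover
\[
|P^j|\ge(1-\kappa)|P^{j-1}|,\qquad\kappa=(C_0+3)\sqrt k\,\tau .
\]
Assume $\kappa\le\frac12$, and stop after
$j_*=\lfloor1/(2\kappa)\rfloor\ge1/(4\kappa)$ generations. Then
$|P^j|\ge|\Om'|/2$ for $j\le j_*$, so the cells of each generation have total
volume at least $|\Om'|/2$. We also require
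\begin{equation}\label{fast}
\la_1\le\min\{1,\delta/2\},\qquad R\la_1^m\le1,\qquad
\la_{j+1}\le\min\Big\{\frac12,\frac{c_0}{16|Q|}\Big\}\la_j .
\end{equation}
Then $u=u^{j_*}$ has values in $[0,\delta]$ and is supported in $\overline{\Om'}$
for $t\le T$. Fix $t\in(0,T]$.

\medskip\noindent
\textbf{Step 3: the jumps.} After generation $j$, the solution at time $t$ is
changed only on a compact set near which $u^j(\cdot,t)$ is locally constant. Hence
the plane jumps given by Lemma \ref{block}(c), over all cells and generations,
are disjoint plane jumps of $u(\cdot,t)$.

The map $H$ multiplies the area of a plane piece with unit normal $n$ by
$|\det H|\,|H^{-\top}n|$. Since $H^{-1}M_ce_m=e_m/(R\la^m)$,
\[
|H^{-\top}n|\ge\frac{|H^{-\top}n\cdot M_ce_m|}{|M_ce_m|}\ge\frac{|n\cdot e_m|}{2R\la^m}.
\]
Jumps are multiplied by $\la$, and $|\det H|$ is the volume of the cell divided
by $|Q|$. The powers of $\la$ cancel, and we get
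\begin{equation}\label{Jbig}
\cJ(u(\cdot,t),\Om)\ge j_*\,\frac{|\Om'|}{2|Q|}\,\frac{2^{-m-1}k}{2R}
\ge c(m)\,\frac{|\Om'|}{T}\,\sqrt k .
\end{equation}

\medskip\noindent
\textbf{Step 4: the Besov seminorm.} Let $h_j=R\la_j^m$. In any cell of
generation $j$, the vector
$y=H^{-1}h_je_m=\la_j^mD_{\la_j}^{-1}M_c^{-1}e_m$ satisfies
$\frac12\le|y|\le\frac32$. By Lemma \ref{block}(a), the difference
$U(x+y)-U(x)$ vanishes unless $x$ and $x+y$ are both in $Q$. Summing Lemma
\ref{block}(d) over the cells gives
\[
\omega(u^j(\cdot,t),h_j,\Om)\ge c_0\la_j\frac{|\Om'|}{2|Q|}.
\]
The later generations change $\omega$ by at most $2|\Om'|\sum_{i>j}\la_i$. By
\eqref{fast} this is at most half of the lower bound. Since
$\la_jh_j^{-1/m}=(\tau/T)^{1/m}$, inequality \eqref{lacunary} yields
\begin{equation}\label{Bbig}
|u(\cdot,t)|_{B^{1/m}_{1,q}(\Om)}\ge c\,j_*^{1/q}\tau^{1/m}\ge c'\,\tau^{\frac1m-\frac1q},
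\end{equation}
where $c,c'>0$ do not depend on $\tau$ or $t$.

First choose $k$ so that the right-hand side of \eqref{Jbig} exceeds $\Lambda$.
Then, since $q<m$, choose $\tau$ so small that the same holds for \eqref{Bbig}.
\end{proof}

\section{The 2-D case}\label{sec:2D}

In the plane the flux $F_*$ has no double contact, and we use smooth solutions
instead. By \eqref{normal} we may assume that, on $[0,\delta]$, we have $a_1'>0$
and the vector
\[
\xi(z)=\big(-a_2'(z)/a_1'(z),\,1\big)
\]
satisfies $|\xi\cdot a''|\le3$. Note that $\xi\cdot a'=0$. Fix $\Om,T,\Lambda$
and an open square $Q$ with $\overline Q\subset\Om$, and put $w_*=1/(4T)$. Let
$\cS$ be the set of $g\in C_c^\infty(\Om;[0,\delta])$ such that $0<g<\delta$ on
$\overline Q$ and $\max|w[g]|<2w_*$. Lemma \ref{smooth} applies to every
$g\in\cS$.

We call $(t,L,v)$ \emph{admissible} for $g\in\cS$ if $0\le t\le T$, if
$L:\R\to[0,\delta]$ satisfies $|L(z)-L(z')|^2\le|z-z'|$, and if
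\[
\int_\Om v=0,\qquad|Dv|(\Om)\le\Lambda,\qquad S_tg=L\circ v\ \text{ a.e. in }\Om .
\]
Let $\cV(g)$ be the infimum of $|D_2v|(\Om)$ over admissible triples. Either
$\cV(g)\le\Lambda$, or there is no admissible triple and $\cV(g)=\infty$. The
normalizations of $L$ and $v$ are harmless. Therefore
\begin{equation}\label{goal}
\cV(g)>\Lambda\quad\Longrightarrow\quad V_{1/2}(S_tg,\Om)\ge\Lambda\ \text{ for all }t\in[0,T].
\end{equation}

We shall increase $\cV$ step by step. Each step first makes the level curves
almost vertical on most of $Q$, which forces $D_2v$ to be almost singular there.
It then adds an oscillation, whose cost is absolutely continuous and so adds to
the previous cost.

\begin{lemma}\label{compact}
Let $g_i\to g$ uniformly, with $g_i,g\in\cS$, and let $(t_i,L_i,v_i)$ be
admissible for $g_i$. Along a subsequence, $t_i\to t$, $v_i\to v$ in $L^1(\Om)$
and $|D_2v_i|\rightharpoonup\nu$ weakly as measures in $\Om$, where $(t,L,v)$ is
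admissible for $g$ for some $L$. Moreover $\nu\ge|D_2v|$ and
$\nu(\Om)\le\liminf|D_2v_i|(\Om)$. In particular
$\liminf\cV(g_i)\ge\cV(g)$.
\end{lemma}

\begin{proof}
By compactness in $BV$ and the Arzel\`a--Ascoli theorem, we may assume that
$v_i\to v$ in $L^1$ and a.e., and that $L_i\to L$ locally uniformly. Also
$S_{t_i}g_i\to S_tg$ in $L^1$. The rest is lower semicontinuity of the variation.
\end{proof}

\begin{lemma}\label{parallel}
Let $f\in C^1(\Om)$, $v\in BV(\Om)$ and $f=L\circ v$ a.e., with $L$ continuous.
Then the density $\nabla v$ of the absolutely continuous part of $Dv$ satisfies
$\det(\nabla v,\nabla f)=0$ a.e.
\end{lemma}

\begin{proof}
Outside a set of arbitrarily small measure, $v$ and $\nabla v$ agree with a $C^1$
function $\tilde v$ and its gradient \cite[Section 6.6]{EG}. The map
$(\tilde v,f)$ sends almost all of the coincidence set into the graph of $L$,
which is a null set. By the area formula its Jacobian vanishes a.e. there.
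\end{proof}

\begin{lemma}\label{phase}
Let $g\in\cS$, let $O\subset Q$ be open and let $\e>0$. There are
$\chi\in C_c^\infty(O;[0,1])$ and $\phi\in C^\infty(\R^2)$ such that
$|O\setminus\{\chi=1\}|\le\e$ and, near $\supp\chi$,
\[
\nabla\phi=(\pa_2\phi)\,\xi(g),\qquad1\le\pa_2\phi\le2 .
\]
\end{lemma}

\begin{proof}
Since $a_1'>0$, near any point we can solve $a'(g)\cdot\nabla\phi=0$ with
$\phi=\frac32x_2$ on the vertical line through that point. The required
properties hold on small discs. By Vitali's covering theorem, finitely many
disjoint closed discs of this kind fill $O$ up to measure $\e/2$. Patch the
functions $\phi$ and take a cut-off $\chi$ supported inside these discs.
\end{proof}

Since $\nabla\phi\ne0$, a bounded periodic function of $\phi/h$ converges weakly
to its mean on $\supp\chi$ as $h\to0$. We use this several times.

\begin{lemma}\label{straight}
Let $g\in\cS$ and $\e>0$. There is $\tilde g\in\cS$, with
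$\tilde g-g\in C_c^\infty(Q)$, such that
\[
|\tilde g-g|+|w[\tilde g]-w[g]|\le\e,\qquad
\big|\{x\in Q:\ |\pa_2\tilde g|<\e|\pa_1\tilde g|\}\big|>\tfrac78|Q| .
\]
\end{lemma}

\begin{proof}
Take $\chi,\phi$ from Lemma \ref{phase} with $O=Q$ and
$|\{\chi=1\}|>\frac{15}{16}|Q|$. Let $\Theta$ be smooth and $1$-periodic, with
$\Theta'=1$ on $[0,\frac{15}{16}]$. For small $\mu,\gamma>0$ put
\[
\tilde g=g-\mu\,\chi\,\frac{\pa_2g}{\pa_2\phi}\,\Theta(\phi/\mu)+\gamma\chi x_1 .
\]
Then
\[
\nabla\tilde g=\nabla g-\chi\,\pa_2g\,\Theta'(\phi/\mu)\,\xi(g)+\gamma\nabla(\chi x_1)+O(\mu).
\]
This is uniformly bounded and $a'(g)\cdot\xi(g)=0$, so
$w[\tilde g]=w[g]+O(\mu+\gamma)$. Where $\chi=1$ and $\Theta'(\phi/\mu)=1$,
\[
\nabla\tilde g=\big(w[g]/a_1'(g)+\gamma\big)e_1+O(\mu).
\]
Choose a small $\gamma$ such that $w[g]/a_1'(g)+\gamma\ne0$ a.e. in $Q$; only
countably many values are excluded. Then let $\mu\to0$, and note that
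$(15/16)^2>7/8$.
\end{proof}

\begin{lemma}\label{oscillate}
Let $g\in\cS$, $\e>0$ and $0<3\eta<w_*$. Suppose that $|w[g]|<w_*$ and
$|\pa_2g|<\e|\pa_1g|$ on an open set $O\subset Q$ with $|O|>|Q|/2$. Take
$\chi,\phi$ from Lemma \ref{phase} such that $\Gamma=\{\chi=1\}$ has measure
$|\Gamma|>|Q|/2$, and put
\[
g_h=g+\sqrt{\eta h}\;\chi\sin(\phi/h).
\]
Then $g_h\in\cS$ for small $h$ and, as $h\to0$,
\begin{align}
\limsup\int_Qw[g_h]^2&\le\int_Qw[g]^2+9\eta^2|Q|,\label{o1}\\
\liminf h^{-1/2}\|g_h(\cdot+he_2)-g_h\|_{L^1}&>\tfrac14\sqrt\eta\,|Q|,\label{o2}\\
\liminf\cV(g_h)&\ge\cV(g)+\tfrac1{36}\eta|Q|-\e\Lambda .\label{o3}
\end{align}
\end{lemma}

\begin{proof}
Expanding $a'(g_h)$ and using $a'(g)\cdot\nabla\phi=0$, we find
\[
w[g_h]=w[g]+\eta\chi^2\,\big(a''(g)\cdot\nabla\phi\big)\sin(\phi/h)\cos(\phi/h)+O(\sqrt h)
\]
uniformly. The middle term is supported in $O$, is bounded by $3\eta$, and tends
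weakly to $0$. This gives $g_h\in\cS$ and \eqref{o1}. Next,
\begin{align}
\frac{|g_h(\cdot+he_2)-g_h|}{\sqrt h}
&=\sqrt\eta\,\chi\,\big|\sin(\phi/h+\pa_2\phi)-\sin(\phi/h)\big|+o(1)\nonumber\\
&\rightharpoonup\frac4\pi\sqrt\eta\,\chi\sin\frac{\pa_2\phi}2\ \ge\ \frac12\sqrt\eta\;1_\Gamma ,\label{weak}
\end{align}
which gives \eqref{o2}.

To prove \eqref{o3}, assume that its left-hand side is finite. Along a sequence
$h\to0$, choose admissible triples $(t_h,L_h,v_h)$ for $g_h$ with
$|D_2v_h|(\Om)\to\liminf\cV(g_h)$. Let $(t,L,v)$ and $\nu$ be given by Lemma
\ref{compact}, and let $\Phi_t$ be the map of Lemma \ref{smooth} for $g$. Put
\[
Y_h=h^{-1/2}\big|S_{t_h}g_h(\cdot+he_2)-S_{t_h}g_h\big| .
\]
Let $0\le\psi\in C_c(\Om)$. By the second formula in \eqref{levels},
\[
\int\psi\,Y_h\,dx=h^{-1/2}\int\Big|\int_{g_h(x)}^{g_h(x+he_2)}\psi(x+t_ha(z))\,dz\Big|\,dx .
\]
By \eqref{weak} and the bound on the Jacobian,
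\[
\liminf\int\psi\,Y_h\ge\frac{\sqrt\eta}2\int_\Gamma\psi\circ\Phi_t
\ge\gamma\int_{\Phi_t(\Gamma)}\psi,\qquad\gamma=\frac{\sqrt\eta}3 .
\]
The H\"older condition on $L_h$ gives, a.e. on $\supp\psi$,
\[
h^{-1}|v_h(\cdot+he_2)-v_h|\ge Y_h^2\ge2\gamma Y_h-\gamma^2 .
\]
The integral of the left-hand side against $\psi$ is at most
$\int\psi\,d|D_2v_h|+o(1)$. In the limit,
$\int\psi\,d\nu\ge\gamma^2\big(2\int_{\Phi_t(\Gamma)}\psi-\int\psi\big)$. Hence
\begin{equation}\label{nu}
\nu(Z)\ge\frac\eta9|Z|\qquad\text{for every Borel set }Z\subset\Phi_t(\Gamma).
\end{equation}

By the first formula in \eqref{levels}, $|\pa_2S_tg|<\e|\pa_1S_tg|$ on
$\Phi_t(\Gamma)$. By Lemma \ref{parallel}, $|\pa_2v|\le\e|\pa_1v|$ a.e. on this
set. Let $Z$ be $\Phi_t(\Gamma)$ minus a Borel null set that carries the singular
part of $Dv$. Then $|D_2v|(Z)\le\e\Lambda$ and $|Z|\ge|Q|/4$. With \eqref{nu},
\[
\nu(\Om)\ge\nu(Z)+|D_2v|(\Om\setminus Z)\ge\frac{\eta|Q|}{36}+\cV(g)-\e\Lambda .
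\]
Since $\nu(\Om)\le\liminf\cV(g_h)$, this proves \eqref{o3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite} for $m=2$]
Let $0<\eta<w_*/7$ and $j_*=\lfloor w_*^2/(40\eta^2)\rfloor$. Start with
$g^0\in\cS$ constant on $Q$; a small multiple of a cut-off function will do. For
$1\le j\le j_*$ we construct $g^j\in\cS$, equal to $g^0$ outside $Q$, and $h_j>0$
such that
\begin{gather}
\int_Qw[g^j]^2\le10j\eta^2|Q|,\qquad\cV(g^j)\ge\frac{j\eta|Q|}{40},\label{ind1}\\
\|g^j(\cdot+h_ie_2)-g^j\|_{L^1}>\tfrac14\sqrt{\eta h_i}\,|Q|\qquad\text{for }1\le i\le j .\label{ind2}
\end{gather}
We also require $h_{j+1}\le h_j/2$ and
$h_1<\min\{1,\operatorname{dist}(\supp g^0,\pa\Om)\}$.

Given $g^{j-1}$, apply Lemma \ref{straight} with a small $\e$ to get $\tilde g$.
By Lemma \ref{compact}, we can arrange that
\[
\int_Qw[\tilde g]^2\le\big(10j-\tfrac{19}2\big)\eta^2|Q|,\qquad
\cV(\tilde g)-\e\Lambda\ge\frac{(j-1)\eta|Q|}{40}-\frac{\eta|Q|}{1000},
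\]
and that $\tilde g$ still satisfies the strict inequalities \eqref{ind2} for
$i<j$. The integral is at most $w_*^2|Q|/4$. Thus $|w[\tilde g]|\ge w_*$ on at
most a quarter of $Q$, and the open set
\[
O=\{x\in Q:\ |w[\tilde g]|<w_*,\ |\pa_2\tilde g|<\e|\pa_1\tilde g|\}
\]
has measure larger than $\frac58|Q|$. Apply Lemma \ref{oscillate} to $\tilde g$,
and let $g^j=\tilde g_{h_j}$ with $h_j$ small. Since
$\frac1{36}-\frac1{1000}>\frac1{40}$, we obtain \eqref{ind1} and \eqref{ind2}.

Let $u(\cdot,t)=S_tg^{j_*}$. By Lemma \ref{smooth}, \eqref{ind2} and
\eqref{lacunary}, for all $t\in[0,T]$,
\[
|u(\cdot,t)|_{B^{1/2}_{1,q}(\Om)}\ge\tfrac18|Q|\sqrt\eta\;j_*^{1/q}\ge c\,\eta^{\frac12-\frac2q},
\qquad\text{while}\qquad\cV(g^{j_*})\ge\frac c\eta ,
\]
with $c>0$ independent of $\eta$. Since $q<4$, both lower bounds exceed $\Lambda$
for small $\eta$. We conclude by \eqref{goal}.
\end{proof}

\begin{remark}
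The exponent $4$ has the following origin, which was not used in the proof. For
$F=F_*$, the fields $\pa_z$ and $\pa_1+2z\pa_2$ generate the Heisenberg algebra.
The inequality \cite[Theorem 1.1]{NY}, applied to mollifications of the indicator
function of $\{0<z<g(x)\}$, gives for $0\le g\in C_c^\infty(\R^2)$
\[
\Big(\int_0^\infty\big(h^{-1/2}\|g(\cdot+he_2)-g\|_{L^1}\big)^4\,\frac{dh}h\Big)^{1/4}
\le C\big(|\supp g|+\|w[g]\|_{L^1}\big).
\]
So the construction of this section cannot reach $q=4$. We do not know whether
all entropy solutions for this flux belong to $B^{1/2}_{1,4,loc}$ at positive
times.
\end{remark}

\end{document}
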